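\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sparse Determinantal Construction]
{Sparse Determinantal Construction of the Macdonald and Koornwinder
Polynomials for All Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We express every Macdonald polynomial associated with an irreducible
root system, and every Koornwinder polynomial, as a sparse Hessenberg
determinant. If the rank is $N$ and there are $n$ dominant weights
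below the highest one, then the matrix has $O(N^7n)$ nonzero entries,
with an absolute implied constant. The complete monomial expansion is
therefore obtained in $O(N^7n)$ arithmetic operations. The entries
come from a Freudenthal type recurrence that contains no sum over the
Weyl group.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}\label{sec1}
The aim of this paper is to compute the Macdonald polynomials
\cite{mac:orthogonal} and the Koornwinder polynomials \cite{koo} at a
cost proportional to the number of their coefficients, up to a factor
that is polynomial in the rank. Such a polynomial $p_\lambda$ is
attached to a root system $R$ of rank $N$, with Weyl group $W$, and to
a dominant weight $\lambda$. It is a linear combination of the orbit
sums $m_\mu$ with $\mu\preceq\lambda$ dominant. We write $n_\lambda$
for the number of these weights $\mu$.

Our point of departure is the work of van Diejen, Lapointe, and Morse
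\cite{dlm}, who extended the type $A$ formulas of Refs.
\cite{llm1,llm2} and wrote $p_\lambda$ as a Hessenberg determinant of
order $n_\lambda$. For the Heckman-Opdam degeneration their matrix is
built from root strings, as in Freudenthal's multiplicity formula. For
the Macdonald polynomials their result \cite[Theorems 6.5 and
7.1]{dlm} has three limitations. It requires a minuscule coweight and
a reduced root system, which leaves out $E_8$, $F_4$, $G_2$ and
$BC_N$. It is built from sums over Weyl orbits: for equal parameters a
row belonging to a weight far from the walls has $|W|$ nonzero
entries, and for unequal parameters there is a further sum over all
subsets of the positive roots. Finally, its normalizing factor is
shown to be nonzero only for indeterminate parameters.

Several other constructions are known. The intertwiner recursions
\cite{che,kno,sah} (cf. also \cite{bar}) pass through nonsymmetric
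polynomials, which may have of the order of $|W|\,n_\lambda$ terms.
The alcove walk formula of Ram and Yip \cite{ram-yip}, with its
Koornwinder version \cite{orr-shi}, covers all root systems, but its
number of terms grows exponentially with $\lambda$; Colmenarejo,
Gagnon, and Ram \cite{cgr} have recently compressed it to a sum over
set-valued tableaux. For classical types there are moreover branching
rules \cite{mac:symmetric,die-ems:branching} and, in type $A$, an
inverted Pieri rule \cite{las-sch}. The fast algorithms of Demmel and
Koev \cite{dem-koe} concern a different task, the evaluation of Schur
and Jack functions at a point. To our knowledge, none of these
approaches has led to a bound that is linear in $n_\lambda$ and
polynomial in $N$, even in type $A$.

Our main result (Theorem \ref{main:thm}) provides such a bound and
removes all three limitations. For every irreducible reduced root
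system, both choices of the admissible pair and arbitrary orbit
parameters $0<q,t_\alpha<1$, and also for the Koornwinder family, we
construct an explicit Hessenberg matrix $H_\lambda$ such that
\begin{equation*}
p_\lambda=\frac{\det H_\lambda}
{\prod_{\mu\prec\lambda}(\epsilon_\lambda-\epsilon_\mu)} ,\qquad
\#\{\text{nonzero entries of }H_\lambda\}=O(N^7n_\lambda) .
\end{equation*}
Here the $\epsilon_\mu$ are the eigenvalues of a difference operator,
and the denominator is positive. All monomial coefficients follow in
$O(N^7n_\lambda)$ arithmetic operations, and all coefficients in the
basis of Weyl characters in $O(N^6n_\lambda)$ operations. In place of
the factor $|W|\geq (N+1)!$ there is thus a fixed power of $N$, while
the factor $n_\lambda$ is the length of the answer. Throughout the
paper the constants implied by $O(\cdot)$ are absolute.

The restriction on the root system alone could be lifted by feeding
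the quasi-minuscule operators of Macdonald and Koornwinder into the
scheme of Ref. \cite{dlm}; we record the resulting formula in a
remark. The substantial point is the removal of the Weyl group sums.
To achieve it we enlarge the matrix, taking as extra unknowns the
coefficients of the product of $p_\lambda$ with a deformed Weyl
denominator. Differentiation in the deformation parameters relates
these coefficients along root strings, and their antisymmetry keeps
their number small. The use of the Weyl group to confine a recurrence
to the dominant chamber is borrowed from Moody and Patera
\cite{moo-pat}. Related recurrences, for other quantities, occur in the
study of Lusztig's $q$-weight multiplicities (cf. \cite{bro}) and in
Stembridge's work on the Macdonald kernel \cite{ste:graded}.

The material is arranged as follows. Section \ref{sec2} recalls the
polynomials and their difference equation, and Section \ref{sec3} the
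passage from a triangular system to a determinant. The recurrence for
the expansion in Weyl characters is derived in Section \ref{sec4}. In
Section \ref{sec5} we convert characters into monomials and obtain the
main theorem. The two counting arguments behind the size estimates are
given in Appendices \ref{appA} and \ref{appB}.

\section{Macdonald and Koornwinder Polynomials}\label{sec2}
This section fixes the notation and states the one fact about the
polynomials that we take from the literature. For root systems we
follow Refs. \cite{bou,hum}.

\subsection{The polynomials}
Let $R$ be an irreducible reduced root system of rank $N$ spanning a
Euclidean space $E$, realized as in Bourbaki's tables; in particular
$|\alpha|^2\in\mathbb{Z}$ for $\alpha\in R$. The standard coordinate
vectors are denoted by $\ee_i$. We write $R^+$ for the positive roots,
$\alpha_i$ for the simple roots, $\omega_i$ for the fundamental
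weights, $h$ for the Coxeter number, $\cP$ for the weight lattice and
$\cP^+$ for the dominant weights. The dominant weight in the orbit
$W\nu$ is $\nu^+$. A weight is \emph{singular} if it is orthogonal to
some root, and \emph{regular} otherwise. For a Laurent polynomial or
formal series $f$ in the exponentials $e^\nu$, the symbol $f(\nu)$
always stands for the \emph{coefficient} of $e^\nu$. We put
\begin{equation*}
\rho=\frac12\sum_{\beta\in R^+}\beta,\qquad
\delta=e^\rho\prod_{\beta\in R^+}(1-e^{-\beta})
=\sum_{w\in W}\det(w)\,e^{w\rho},
\end{equation*}
and $m_\mu=\sum_{\nu\in W\mu}e^\nu$,
$\chi_\mu=\delta^{-1}\sum_{w\in W}\det(w)e^{w(\mu+\rho)}$.

Let $0<q<1$ and $(z;q)_\infty=\prod_{j\geq0}(1-zq^j)$. Two families of
weight functions will be treated together.
\begin{itemize}
\item[(M)] Either $r_\alpha=1$ for all $\alpha\in R$, or
$r_\alpha=|\alpha|^2/\min_{\beta\in R}|\beta|^2$ for all $\alpha\in R$.
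(These are the admissible pairs $(R,R)$ and $(R,R^\vee)$.) With
$q_\alpha=q^{r_\alpha}$ and $W$-invariant parameters $0<t_\alpha<1$,
\begin{equation*}
\Delta=\prod_{\alpha\in R}
\frac{(e^\alpha;q_\alpha)_\infty}{(t_\alpha e^\alpha;q_\alpha)_\infty}.
\end{equation*}
\item[(K)] $R=C_N$ with $N\geq1$, $r_\alpha=1$, and $t_\alpha=t$ for
the roots $\pm\ee_i\pm\ee_j$. The weight function is as in (M), except
that for $\alpha=\pm2\ee_i$ the denominator is
$\prod_{j=1}^4(a_je^{\alpha/2};q)_\infty$, with $-1<a_j<1$.
\end{itemize}
Let $\hat\alpha_i=\alpha_i$, with the single exception that
$\hat\alpha_N=\alpha_N/2=\ee_N$ in case (K). Let $\cQ^+$ consist of
the nonnegative integral combinations of the $\hat\alpha_i$, and write
$\mu\preceq\lambda$ if $\lambda-\mu\in\cQ^+$. One has
$\nu\preceq\nu^+$ for all $\nu\in\cP$. For $\lambda\in\cP^+$ we set
\begin{equation*}
\cP^+_\lambda=\{\mu\in\cP^+\mid\mu\preceq\lambda\},\qquad
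n_\lambda=|\cP^+_\lambda| .
\end{equation*}

\begin{definition}[\cite{mac:orthogonal,koo}]
The \emph{Macdonald polynomial} (case (M)) or \emph{Koornwinder
polynomial} (case (K)) of highest weight $\lambda$ is the polynomial
\begin{equation*}
p_\lambda=\sum_{\mu\in\cP^+_\lambda}c(\mu)\,m_\mu,\qquad c(\lambda)=1,
\end{equation*}
that is orthogonal to all $m_\mu$ with $\mu\prec\lambda$, with respect
to the weight function $\Delta$ on the compact torus with character
lattice $\cP$.
\end{definition}

Macdonald's polynomials of type $BC_N$ are specializations of the
Koornwinder polynomials \cite{koo}. From now on $\lambda$ is fixed, and
we extend $c$ to $\cP$ by $c(\nu)=p_\lambda(\nu)$. We also set
$A=\delta p_\lambda$, so that $A(\kappa)=0$ for singular $\kappa$ and
\begin{equation}\label{char}
p_\lambda=\sum_{\mu\in\cP^+_\lambda}A(\mu+\rho)\,\chi_\mu,\qquad
A(\lambda+\rho)=1 .
\end{equation}

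\subsection{The difference operator}
A nonzero vector $\pi\in E$ is called \emph{minuscule} if
$\ip{\pi}{\alpha}\in\{0,r_\alpha\}$ for all $\alpha\in R^+$. Let
$\varphi$ be the highest root if $r\equiv1$, and the highest short
root otherwise. The coroot $\pi=\varphi^\vee$ is called
\emph{quasi-minuscule}; it satisfies
$\ip{\pi}{\alpha}\in\{0,r_\alpha\}$ for
$\alpha\in R^+\setminus\{\varphi\}$, and $r_\varphi=1$. We fix one such
vector $\pi$ according to the table in Subsection \ref{table}. For
$\tau\in W\pi$ let
\begin{equation*}
X_\tau=\{\alpha\in R\mid\ip{\tau}{\alpha}>0\},\qquad
T_\tau e^\nu=q^{\ip{\tau}{\nu}}e^\nu .
\end{equation*}
If $\pi$ is minuscule we put
\begin{equation*}
V_\tau=\prod_{\alpha\in X_\tau}\frac{1-t_\alpha e^\alpha}{1-e^\alpha}.
\end{equation*}
If $\pi$ is quasi-minuscule, let $\varphi_\tau\in X_\tau$ be the root
with coroot $\tau$, and put
\begin{equation*}
V_\tau=\frac{B(e^{\varphi_\tau/2})}
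{(1-e^{\varphi_\tau})(1-qe^{\varphi_\tau})}
\prod_{\alpha\in X_\tau\setminus\{\varphi_\tau\}}
\frac{1-t_\alpha e^\alpha}{1-e^\alpha},
\end{equation*}
where $B(z)=(1-t_\varphi z^2)(1-qt_\varphi z^2)$ in case (M) and
$B(z)=\prod_{j=1}^4(1-a_jz)$ in case (K).

\begin{proposition}[Difference Equation
\cite{mac:orthogonal,koo}]\label{deq:prp}
The polynomial $p_\lambda$ is an eigenfunction of the operator
\begin{equation*}
D=\sum_{\tau\in W\pi}V_\tau\,(T_\tau-1).
\end{equation*}
\end{proposition}

For case (M) see \cite[Sections 4--6]{mac:orthogonal}, or
\cite[Section 4]{die-ems:pieri}. (For minuscule $\pi$ the sum
$\sum_\tau V_\tau$ is a constant, so subtracting it only shifts the
spectrum.) The eigenvalue will be recovered below.

\subsection{Table for the root systems}\label{table}
We give each root $\alpha\in X_\tau$ a \emph{color}
$i_\tau(\alpha)\in\{1,2,3\}$. In the quasi-minuscule case
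$\varphi_\tau$ has color $3$. All other roots have color $1$ if short
and color $2$ if long; when there is one root length, the roots count
as long. Let $r_i$ be the value of $\ip{\tau}{\alpha}$ on the roots of
color $i$ (so $r_3=2$), and for $i=1,2$ let $t_i$ be the value of
$t_\alpha$ on them. These constants may be set to $1$ for a color that
does not occur. The number $M_i$ of roots of color $i$ does not depend
on $\tau$.
\begin{equation*}
\begin{array}{l|l|l|l|l}
R & \pi & \text{kind} & |W\pi| & (M_1,M_2,M_3)\\ \hline
A_N & \omega_1 & \text{minuscule} & N+1 & (0,N,0)\\
B_N,\ r\equiv1 & \ee_1 & \text{minuscule} & 2N & (1,2N-2,0)\\
B_N,\ r\not\equiv1 & 2\ee_1 & \text{quasi-minuscule} & 2N & (0,2N-2,1)\\
C_N,\ r\equiv1,\text{ and (K)} & \ee_1 & \text{quasi-minuscule} & 2N
 & (2N-2,0,1)\\
C_N,\ r\not\equiv1 & \ee_1 & \text{minuscule} & 2N & (2N-2,1,0)\\
D_N & \ee_1 & \text{minuscule} & 2N & (0,2N-2,0)\\
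E_6 & \omega_1 & \text{minuscule} & 27 & (0,16,0)\\
E_7 & \omega_7 & \text{minuscule} & 56 & (0,27,0)\\
E_8 & \varphi^\vee & \text{quasi-minuscule} & 240 & (0,56,1)\\
F_4,\ r\equiv1 & \varphi^\vee & \text{quasi-minuscule} & 24 & (6,8,1)\\
F_4,\ r\not\equiv1 & \varphi^\vee & \text{quasi-minuscule} & 24 & (8,6,1)\\
G_2 & \varphi^\vee & \text{quasi-minuscule} & 6 & (2,2,1)
\end{array}
\end{equation*}
Let $\cK=\{k\in\mathbb{Z}^3\mid 0\leq k_i\leq M_i\}$. The table shows
that
\begin{equation}\label{small}
|W\pi|=O(N),\qquad |X_\tau|=O(N),\qquad |\cK|=O(N).
\end{equation}

\section{Determinantal Solution of Triangular Systems}\label{sec3}
Here we recall, in the form needed later, the link between linear
recurrences and Hessenberg determinants that underlies Refs.
\cite{llm2,dlm}.

\begin{definition}
A \emph{triangular system} is a list of numbers
$x_M=1,x_{M-1},\dots,x_1$ together with relations
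\begin{equation}\label{tri}
d_{\ell\ell}\,x_\ell=\sum_{j>\ell}d_{j\ell}\,x_j,\qquad
d_{\ell\ell}\neq0\qquad(1\leq\ell<M).
\end{equation}
The $d_{\ell\ell}$ are its \emph{pivots}. Its \emph{size} is one more
than the number of nonzero coefficients $d_{j\ell}$, $j\geq\ell$.
\end{definition}

\begin{lemma}[Determinantal Formula]\label{det:lem}
Given a triangular system and polynomials $\xi_1,\dots,\xi_M$, let
\begin{equation*}
H=\begin{pmatrix}
\xi_1&-d_{11}&0&\cdots&0\\
\xi_2&d_{21}&-d_{22}&\ddots&\vdots\\
\vdots&\vdots&&\ddots&0\\
\xi_{M-1}&d_{M-1,1}&d_{M-1,2}&\cdots&-d_{M-1,M-1}\\
\xi_M&d_{M1}&d_{M2}&\cdots&d_{M,M-1}
\end{pmatrix}.
\end{equation*}
Then $\det H=d_{11}\cdots d_{M-1,M-1}\sum_\ell x_\ell\,\xi_\ell$, and
\begin{equation}\label{chain}
x_\ell=\sum_{M=j_0>j_1>\cdots>j_m=\ell}\ \prod_{i=1}^m
\frac{d_{j_{i-1}j_i}}{d_{j_ij_i}} .
\end{equation}
The number of nonzero entries of $H$, and the number of arithmetic
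operations needed to compute all $x_\ell$ from Eq. \eqref{tri}, are
both at most twice the size of the system.
\end{lemma}

\begin{proof}
Add $x_j$ times row $j$ to the last row, for every $j<M$. By Eq.
\eqref{tri} the last row becomes
$(\sum_\ell x_\ell\xi_\ell,0,\dots,0)$. The complementary minor is
triangular with diagonal entries $-d_{\ell\ell}$, and its sign
$(-1)^{M-1}$ cancels against that of the cofactor. Eq. \eqref{chain}
follows by downward induction on $\ell$. For the last statement, note
that $M$ is at most the size, and that each coefficient is used in at
most two operations.
\end{proof}

\section{Expansion in Weyl Characters}\label{sec4}
In this section we embed the coefficients $A(\mu+\rho)$ of Eq.
\eqref{char} in a triangular system of size $O(N^6n_\lambda)$. Series
are taken in the ring of formal sums supported on finitely many sets
of the form $\nu-\cQ^+$.

\subsection{The deformed Weyl denominator}
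Let $u=(u_1,u_2,u_3)$ be indeterminates, and write
$u^k=u_1^{k_1}u_2^{k_2}u_3^{k_3}$. The standard scalar product on
$\mathbb{Z}^3$ is denoted by a dot, and $r=(r_1,r_2,r_3)$. For
$\tau\in W\pi$ we define
\begin{equation}\label{deltau}
\delta_\tau(u)=\delta\prod_{\alpha\in X_\tau}
\frac{1-u_{i_\tau(\alpha)}e^\alpha}{1-e^\alpha}
=\sum_{k\in\cK}u^k\,\delta_{\tau,k},\qquad
F_{\tau,k}=\delta_{\tau,k}\,p_\lambda ,
\end{equation}
and $F_{\tau,k}=0$ for $k\notin\cK$.

Let $k^\tau\in\cK$ be the vector whose $i$th component counts the
roots of color $i$ in $X_\tau\cap R^+$. For $\beta\in R^+$ let
$\sigma_\tau(\beta)\in\mathbb{Z}^3$ be
\begin{itemize}
\item the unit vector in direction $i_\tau(-\beta)$, if
$\ip{\tau}{\beta}<0$;
\item minus the unit vector in direction $i_\tau(\beta)$, if
$\ip{\tau}{\beta}>0$;
\item zero, if $\ip{\tau}{\beta}=0$.
\end{itemize}
Thus $\ip{\tau}{\beta}=-r\cdot\sigma_\tau(\beta)$. Since
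$(1-u_ie^\beta)/(1-e^\beta)=u_i(1-u_i^{-1}e^{-\beta})/(1-e^{-\beta})$,
we have
\begin{equation}\label{prod}
\delta_\tau(u)=u^{k^\tau}e^\rho\prod_{\beta\in R^+}
\bigl(1-u^{\sigma_\tau(\beta)}e^{-\beta}\bigr).
\end{equation}
So $\delta_{\tau,k}$ is a Laurent polynomial, and each of its exponents
$\eta$ satisfies
\begin{equation}\label{level}
\eta\preceq\rho,\qquad
\ip{\tau}{\eta}=\ip{\tau}{\rho}+r\cdot(k-k^\tau).
\end{equation}

\begin{definition}
A pair $(\kappa,\tau)\in\cP^+\times W\pi$ is called \emph{free} if
$\kappa\preceq\lambda+\rho$ and no root is orthogonal to both $\kappa$
and $\tau$.
\end{definition}

\begin{lemma}[Antisymmetry]\label{sym:lem}
For $\kappa\in\cP$ and $w\in W$ one has
$F_{\tau,k}(\kappa)=\det(w)F_{w\tau,k}(w\kappa)$. For dominant
$\kappa$, the coefficient $F_{\tau,k}(\kappa)$ vanishes unless
$(\kappa,\tau)$ is free.
\end{lemma}

\begin{proof}
Eq. \eqref{deltau} gives $w\delta_\tau(u)=\det(w)\delta_{w\tau}(u)$,
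whence the first claim. If a root is orthogonal to $\kappa$ and $\tau$,
we take for $w$ its reflection and find $F_{\tau,k}(\kappa)=0$. By Eq.
\eqref{level}, all exponents of $F_{\tau,k}$ are
$\preceq\lambda+\rho$.
\end{proof}

\begin{lemma}[Root String Identity]\label{string:lem}
For all $\kappa\in\cP$ and $k\in\cK$, with $v=k-k^\tau$,
\begin{equation*}
(v\cdot v)\,F_{\tau,k}(\kappa)=-\sum_{\beta\in R^+}
\bigl(v\cdot\sigma_\tau(\beta)\bigr)\sum_{j\geq1}
F_{\tau,\,k-j\sigma_\tau(\beta)}(\kappa+j\beta).
\end{equation*}
\end{lemma}

\begin{proof}
By Eq. \eqref{prod}, the derivation $\sum_iv_iu_i\partial/\partial u_i$
multiplies $\delta_\tau(u)p_\lambda$ by
\begin{equation*}
v\cdot k^\tau-\sum_{\beta\in R^+}\bigl(v\cdot\sigma_\tau(\beta)\bigr)
\sum_{j\geq1}u^{j\sigma_\tau(\beta)}e^{-j\beta}.
\end{equation*}
Compare the coefficients of $u^ke^\kappa$.
\end{proof}

\subsection{Action of the difference operator}
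For $k\in\cK$ and $\kappa\in\cP$ let
\begin{equation*}
\gamma_{\tau,k}(\kappa)=\begin{cases}
t_1^{k_1}t_2^{k_2}\bigl(q^{\ip{\tau}{\kappa-\rho}-r\cdot(k-k^\tau)}-1\bigr)
&\text{if }k_3=k^\tau_3,\\
0&\text{otherwise},\end{cases}
\end{equation*}
and let $G_\tau$ be the Laurent polynomial with coefficients
$G_\tau(\kappa)=\sum_k\gamma_{\tau,k}(\kappa)F_{\tau,k}(\kappa)$.

When $\pi$ is quasi-minuscule, let $\beta_\tau$ be the positive one of
the roots $\pm\varphi_\tau$, and put
\begin{equation*}
\bigl(q_\tau,B_\tau(y)\bigr)=\begin{cases}
\bigl(q,\ B(y)\bigr)&\text{if }\varphi_\tau\notin R^+,\\
\bigl(q^{-1},\ q^{-1}y^4B(y^{-1})\bigr)&\text{if }\varphi_\tau\in R^+.
\end{cases}
\end{equation*}
We define constants $b_\tau$, $b_{\tau,j}$ and a series $U_\tau$ by
\begin{equation*}
B_\tau(y)=b_\tau(1-q_\tau y^2)+\sum_{j=1}^4b_{\tau,j}\,y^j,\qquad
U_\tau(\kappa)=\sum_{j\geq0}q_\tau^{\,j}\,G_\tau(\kappa+j\beta_\tau).
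\end{equation*}
In case (M) one has $b_{\tau,1}=b_{\tau,3}=0$, and the corresponding
terms are to be dropped; in case (K) one has $\beta_\tau/2\in\cP$. When
$\pi$ is minuscule we set $b_\tau=1$, and everything involving $U_\tau$
is to be omitted.

\begin{lemma}[Action of the Difference Operator]\label{action:lem}
One has
\begin{equation}\label{action}
\delta\,Dp_\lambda=\sum_{\tau\in W\pi}\Bigl(b_\tau G_\tau+
\sum_{j=1}^4b_{\tau,j}\,e^{-j\beta_\tau/2}\,U_\tau\Bigr).
\end{equation}
Moreover, $U_\tau(\kappa)=\det(w)U_{w\tau}(w\kappa)$ whenever
$w\beta_\tau\in R^+$. For dominant $\kappa$, the coefficient
$U_\tau(\kappa)$ vanishes unless $(\kappa,\tau)$ is free.
\end{lemma}

\begin{proof}
Let $\delta^\flat_\tau$ be the coefficient of $u_3^{k_3^\tau}$ in
$\delta_\tau(t_1,t_2,u_3)$. By Eq. \eqref{level}, a term $c(\nu)e^\nu$
of $p_\lambda$ can contribute to $F_{\tau,k}(\kappa)$ only if
$\ip{\tau}{\nu}=\ip{\tau}{\kappa-\rho}-r\cdot(k-k^\tau)$. Hence
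\begin{equation}\label{G}
G_\tau=\delta^\flat_\tau\,(T_\tau-1)p_\lambda .
\end{equation}
For minuscule $\pi$ we have $\delta V_\tau=\delta_\tau^\flat$, and we
are done.

Let $\pi$ be quasi-minuscule, $z=e^{\varphi_\tau/2}$ and
$y=e^{-\beta_\tau/2}$. We may write
$\delta_\tau(t_1,t_2,u_3)=(1-u_3z^2)\delta'$ with $\delta'$ independent
of $u_3$, and then $\delta V_\tau=\delta'B(z)/(1-qz^2)$. If
$\varphi_\tau\notin R^+$, then $z=y$ and $\delta^\flat_\tau=\delta'$.
If $\varphi_\tau\in R^+$, then $z=y^{-1}$ and
$\delta^\flat_\tau=-y^{-2}\delta'$. In both cases
\begin{equation}\label{deltaV}
\delta V_\tau=\delta^\flat_\tau\,\frac{B_\tau(y)}{1-q_\tau y^2}.
\end{equation}
Since $U_\tau=G_\tau/(1-q_\tau y^2)$, this proves Eq. \eqref{action}.

If $w\beta_\tau\in R^+$, then $\beta_{w\tau}=w\beta_\tau$,
$q_{w\tau}=q_\tau$ and $k_3^{w\tau}=k_3^\tau$. So Eq. \eqref{G} gives
$wG_\tau=\det(w)G_{w\tau}$, and the rule for $U_\tau$ follows. The last
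claim is obtained as in Lemma \ref{sym:lem}, because a reflection that
fixes $\tau$ fixes $\beta_\tau$.
\end{proof}

For $\mu\in\cP^+$ we define
\begin{equation*}
\epsilon_\mu=\sum_{\tau\in W\pi}b_\tau\,\gamma_{\tau,k^\tau}(\mu+\rho).
\end{equation*}

\begin{proposition}[Freudenthal Type Recurrence]\label{rec:prp}
Let $(\kappa,\tau)$ be free. For $k\in\cK$ with $v=k-k^\tau\neq0$,
\begin{subequations}\label{rec}
\begin{equation}\label{recA}
F_{\tau,k}(\kappa)=-\sum_{\beta\in R^+}
\frac{v\cdot\sigma_\tau(\beta)}{v\cdot v}\sum_{j\geq1}
F_{\tau,\,k-j\sigma_\tau(\beta)}(\kappa+j\beta).
\end{equation}
If $\kappa=\mu+\rho$ with $\mu\in\cP^+_\lambda\setminus\{\lambda\}$,
then
\begin{multline}\label{recB}
(\epsilon_\lambda-\epsilon_\mu)A(\kappa)=\sum_{\tau\in W\pi}\Bigl(
b_\tau\sum_{k\neq k^\tau}
\bigl(\gamma_{\tau,k}(\kappa)-\gamma_{\tau,k^\tau}(\kappa)\bigr)
F_{\tau,k}(\kappa)\\
+\sum_{j=1}^4b_{\tau,j}\,U_\tau(\kappa+j\beta_\tau/2)\Bigr).
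\end{multline}
Finally, for every free pair,
\begin{align}
F_{\tau,k^\tau}(\kappa)&=A(\kappa)-\sum_{k\neq k^\tau}F_{\tau,k}(\kappa),
\label{recC}\\
U_\tau(\kappa)&=\sum_{k\in\cK}\gamma_{\tau,k}(\kappa)F_{\tau,k}(\kappa)
+q_\tau\,U_\tau(\kappa+\beta_\tau).\label{recD}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
Eq. \eqref{recA} is Lemma \ref{string:lem}, Eq. \eqref{recC} expresses
that $\delta_\tau(1,1,1)=\delta$, and Eq. \eqref{recD} restates the
definition of $U_\tau$. By Proposition \ref{deq:prp} we have
$Dp_\lambda=\epsilon\,p_\lambda$ for some number $\epsilon$. Take the
coefficient of $e^{\mu+\rho}$ in Eq. \eqref{action} and eliminate
$F_{\tau,k^\tau}(\mu+\rho)$ by means of Eq. \eqref{recC}. This gives
Eq. \eqref{recB} for all $\mu\in\cP_\lambda^+$, with $\epsilon$ in
place of $\epsilon_\lambda$. For $\mu=\lambda$ the right-hand side
vanishes, by Eq. \eqref{recA} and because no exponent of $F_{\tau,k}$
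or $U_\tau$ exceeds $\lambda+\rho$. Since $A(\lambda+\rho)=1$, we
conclude that $\epsilon=\epsilon_\lambda$.
\end{proof}

The pivots in Eq. \eqref{recB} do not vanish anywhere in our parameter
domain. (For results of this kind in case (K), cf. \cite{sto-koo}.)

\begin{proposition}[Monotonicity]\label{mon:prp}
If $\mu\prec\lambda$ are dominant, then
$\epsilon_\mu<\epsilon_\lambda$.
\end{proposition}

\begin{proof}
In case (M) write $t_\alpha=q_\alpha^{g_\alpha}$ with $g_\alpha>0$, and
let $\rho_g=\frac12\sum_{\beta\in R^+}g_\beta\beta$; this vector lies in
the dominant chamber. In the quasi-minuscule case $b_\tau=t_\varphi^2$
if $\varphi_\tau\in R^+$, and $b_\tau=1$ otherwise. Hence we always have
\begin{equation*}
b_\tau\,t_1^{k_1^\tau}t_2^{k_2^\tau}
=\prod_{\beta\in X_\tau\cap R^+}q^{g_\beta\ip{\tau}{\beta}}
=q^{\ip{\pi}{\rho_g}+\ip{\tau}{\rho_g}},
\end{equation*}
because
$\sum_{\beta\in R^+}g_\beta|\ip{\tau}{\beta}|=2\ip{\pi}{\rho_g}$. It
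follows that
\begin{equation*}
\epsilon_\mu=q^{\ip{\pi}{\rho_g}}
\bigl(\Phi(\mu+\rho_g)-\Phi(\rho_g)\bigr),\qquad
\Phi(x)=\sum_{\tau\in W\pi}q^{\ip{\tau}{x}} .
\end{equation*}
The function $\Phi$ is $W$-invariant, and it is strictly convex since
$W\pi$ spans $E$. On a line parallel to $\alpha\in R^+$ it is thus
convex and symmetric about the hyperplane $\alpha^\perp$, so its
derivative in the direction $\alpha$ is nonnegative on the closed
dominant chamber. Therefore $\Phi$ is nondecreasing along the segment
from $\mu+\rho_g$ to $\lambda+\rho_g$, and strict convexity makes the
increase strict.

In case (K) let $a=a_1a_2a_3a_4$. For $\tau=\ee_i$ we have
$k^\tau_1=2N-i-1$ and $b_\tau=a/q$, and for $\tau=-\ee_i$ we have
$k_1^\tau=i-1$ and $b_\tau=1$. So $\epsilon_\mu=\sum_i\phi_i(\mu_i)$
with
\begin{equation*}
\phi_i(m)=q^{-1}a\,t^{2N-i-1}(q^m-1)+t^{i-1}(q^{-m}-1).
\end{equation*}
The increments are
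\begin{equation*}
\psi_i(m)=\phi_i(m+1)-\phi_i(m)=q^{-1}(1-q)\,t^{N-1}(y^{-1}-ay),\qquad
y=t^{N-i}q^m .
\end{equation*}
As $|a|<1$, the function $y^{-1}-ay$ is positive and strictly
decreasing on $(0,1]$. For $m\geq0$ the increment $\psi_i(m)$ is
therefore positive, strictly increasing in $m$, and decreasing in $i$.
Consequently
\begin{equation*}
\epsilon_\lambda-\epsilon_\mu\geq
\sum_i(\lambda_i-\mu_i)\,\psi_i(\mu_i)\geq0 .
\end{equation*}
The second inequality follows by Abel summation, since the partial sums
of $\lambda-\mu$ are nonnegative and the sequence $\psi_i(\mu_i)$ is
positive and decreasing. The first inequality is strict if
$\lambda_i<\mu_i$ for some $i$; otherwise the second one is.
\end{proof}

\subsection{Determinantal construction}\label{sub43}
We now turn Eqs. \eqref{rec} into a triangular system
$\Sigma_\lambda$. Its unknowns are the $A(\mu+\rho)$ with
$\mu\in\cP_\lambda^+$, and the $F_{\tau,k}(\kappa)$ and
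$U_\tau(\kappa)$ with $(\kappa,\tau)$ free and $k\in\cK$. Each
coefficient on a right-hand side with an argument $\nu\neq\kappa$ is
moved to the dominant chamber. That is, if $w$ is the shortest element
with $w\nu=\nu^+$, we substitute
\begin{equation*}
F_{\tau,k}(\nu)=\det(w)F_{w\tau,k}(\nu^+),\qquad
U_\tau(\nu)=\det(w)U_{w\tau}(\nu^+),
\end{equation*}
and we delete the term if $(\nu^+,w\tau)$ is not free. The term
$A(\kappa)$ in Eq. \eqref{recC} is deleted if $\kappa$ is singular.

These steps are justified by Lemmas \ref{sym:lem} and
\ref{action:lem}. The condition $w\beta_\tau\in R^+$ needed for
$U_\tau$ holds, because $\nu$ is the sum of a dominant weight and a
positive multiple of $\beta_\tau$, so that
$\ip{\nu^+}{w\beta_\tau}=\ip{\nu}{\beta_\tau}>0$.

The list of unknowns starts with $A(\lambda+\rho)=1$. We then run
through the weights $\kappa$ downwards, in any linear order refining
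$\preceq$. At each $\kappa$ we list the left-hand sides of Eqs.
\eqref{recA}, \eqref{recB}, \eqref{recC}, \eqref{recD}, in this order.
Since $\nu^+\succeq\nu\succ\kappa$ for the shifted arguments, every
relation refers to earlier unknowns only. The pivots are
$\epsilon_\lambda-\epsilon_\mu$ in Eq. \eqref{recB} and $1$ elsewhere.
By Proposition \ref{mon:prp} they are nonzero, and their product is
\begin{equation*}
\cE_\lambda=\prod_{\mu\in\cP^+,\ \mu\prec\lambda}
(\epsilon_\lambda-\epsilon_\mu)>0 .
\end{equation*}

\begin{theorem}[Determinantal Construction in Weyl
Characters]\label{char:thm}
The triangular system $\Sigma_\lambda$ has size $O(N^6n_\lambda)$. Let
$H^\chi_\lambda$ be its matrix as in Lemma \ref{det:lem}, with
$\xi_\ell=\chi_\mu$ in the row of $A(\mu+\rho)$ and $\xi_\ell=0$ in all
other rows. Then
\begin{equation*}
p_\lambda=\cE_\lambda^{-1}\det H^\chi_\lambda .
\end{equation*}
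\end{theorem}

\begin{proof}
The formula follows from Lemma \ref{det:lem} and Eq. \eqref{char}. In
Eq. \eqref{recA} only $|X_\tau|$ roots $\beta$ contribute, and
$k-j\sigma_\tau(\beta)\in\cK$ forces $j\leq|X_\tau|$. So by Eq.
\eqref{small} each of the relations \eqref{rec} has $O(N^2)$ terms, and
there are $O(N)$ unknowns per free pair. By Proposition \ref{free:prp}
in Appendix \ref{appA}, the number of free pairs is $O(N^3n_\lambda)$.
\end{proof}

\begin{remark}[i]
Example: let $R=A_2$ and $\lambda=\rho=(1,0,-1)$. Number the elements
$\tau_1,\tau_2,\tau_3$ of $W\pi$ as the projections of
$\ee_1,\ee_2,\ee_3$, and write $k$ for $k_2$, so that
$k^{\tau_i}=3-i$. After passing through $\kappa=(2,0,-2)$, $(2,-1,-1)$
and $(1,1,-2)$, Eq. \eqref{recA} gives
\begin{equation*}
F_{\tau_1,1}(\rho)=F_{\tau_2,0}(\rho)=F_{\tau_2,2}(\rho)
=F_{\tau_3,1}(\rho)=-1,\qquad
F_{\tau_1,0}(\rho)=F_{\tau_3,2}(\rho)=0 .
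\end{equation*}
Eq. \eqref{recB} becomes
$q^{-1}(1-q)(1-qt^2)A(\rho)=-(1+t)(q-1)-(t+t^2)(q^{-1}-1)$, and we
recover the familiar expansion
\begin{equation*}
p_\rho=\chi_\rho+\frac{(1+t)(q-t)}{1-qt^2}\,\chi_0 .
\end{equation*}
\end{remark}

\begin{remark}[ii]
Example: in case (K) with $N=2$ and $\lambda=(1,0)$, the only nonzero
terms in Eq. \eqref{recB} come from
\begin{gather*}
U_{\ee_1}(3,1)=t^2(q-1),\qquad U_{-\ee_1}(3,1)=q^{-1}-1,\\
U_{\ee_2}(2,2)=t(q-1),\qquad U_{-\ee_2}(2,2)=t(q^{-1}-1).
\end{gather*}
If $s_j$ is the $j$th elementary symmetric function of
$a_1,\dots,a_4$, then $b_{\ee_i,1}=-s_3/q$ and $b_{-\ee_i,1}=-s_1$.
Hence $p_{(1,0)}=\chi_{(1,0)}-(1+t)(s_1-ts_3)/(1-t^2s_4)$.
\end{remark}

\begin{remark}[iii]
There is also a determinant of order exactly $n_\lambda$ for the cases
omitted in Ref. \cite{dlm}. Let $\pi$ be quasi-minuscule, and put
\begin{equation*}
\Theta_\mu=B_\pi(e^{-\varphi/2})
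\prod_{\beta\in X_\pi\setminus\{\varphi\}}(t_\beta-e^{-\beta})
\sum_{\substack{\nu\in W\mu\\ \ip{\pi}{\nu}>0}}
(q^{\ip{\pi}{\nu}}-1)\sum_{j=0}^{\ip{\pi}{\nu}-1}q^{-j}e^{\nu-j\varphi}.
\end{equation*}
This polynomial is invariant under the stabilizer $W_\pi$. Eq.
\eqref{deltaV} and the denominator formula for $W_\pi$ give
$\delta V_\pi(T_\pi-1)m_\mu=\Theta_\mu\sum_{w\in W_\pi}\det(w)e^{w\rho}$,
and therefore
\begin{equation*}
Dm_\mu=\sum_{\eta\in\cP}\Theta_\mu(\eta)\,\chi_\eta
\end{equation*}
(cf. \cite[Section 6]{mac:orthogonal}). In view of Proposition
\ref{mon:prp}, this expansion may be inserted in \cite[Theorem
3.1]{dlm}. It reintroduces the sums over Weyl orbits and over sets of
roots, however, which $\Sigma_\lambda$ avoids.
\end{remark}

\section{Expansion in Monomials}\label{sec5}
It remains to obtain the coefficients $c(\mu)$ from the
$A(\mu+\rho)$. Solving $A(\mu+\rho)=\sum_w\det(w)\,c(\mu+\rho-w\rho)$
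directly would bring back the Weyl group. In this section we give two
triangular extensions of $\Sigma_\lambda$ that avoid it. Both are valid
for every $\lambda$, but the first is short when $\lambda$ is small and
the second when $\lambda$ is large.

\subsection{Splitting by the norm}
The squared norms of the exponents of $p_\lambda$ lie in
$|\lambda|^2+\mathbb{Z}$. For $s$ in this set and $\beta\in R^+$, let
\begin{equation*}
Y_s=\delta\sum_{|\nu|^2=s}c(\nu)e^\nu,\qquad
Z_{s,\beta}(\kappa)=\sum_{j\geq1}Y_s(\kappa+j\beta).
\end{equation*}
The polynomial $Y_s$ is $W$-antisymmetric, and $\sum_sY_s=A$. We put
$L=3|\rho|^2+2\ip{\lambda}{\rho}$ and
$I_\kappa=\{s\in|\lambda|^2+\mathbb{Z}\mid -L\leq s-|\kappa|^2\leq L\}$.

\begin{proposition}[First Conversion]\label{conv1:prp}
Let $\kappa=\mu+\rho$ with $\mu\in\cP^+_\lambda$. For $\beta\in R^+$,
let $j\geq1$ be minimal such that $\kappa+j\beta$ is regular, and let
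$\kappa'=w(\kappa+j\beta)$ be dominant. Then $w\beta\in R^+$, and
\begin{subequations}\label{conv1}
\begin{align}
Z_{s,\beta}(\kappa)&=\det(w)\bigl(Y_s(\kappa')+Z_{s,w\beta}(\kappa')\bigr),
\label{conv1A}\\
Y_s(\kappa)&=\frac{2}{|\mu|^2-s}\sum_{\beta\in R^+}
\ip{\kappa}{\beta}\,Z_{s,\beta}(\kappa)\qquad(s\neq|\mu|^2),
\label{conv1B}\\
c(\mu)=Y_{|\mu|^2}(\kappa)&=A(\kappa)-\sum_{s\neq|\mu|^2}Y_s(\kappa).
\label{conv1C}
\end{align}
\end{subequations}
For dominant $\kappa$, the coefficients $Y_s(\kappa)$ and
$Z_{s,\beta}(\kappa)$ vanish unless $\kappa\preceq\lambda+\rho$ and
$s\in I_\kappa$. Eqs. \eqref{conv1} extend $\Sigma_\lambda$ to a
triangular system, with all new pivots equal to $1$, and increase the
size by $O\bigl(N^2(N^3+\ip{\lambda}{\rho})\,n_\lambda\bigr)$.
\end{proposition}

\begin{proof}
As $\kappa$ is regular, the line through $\kappa$ in the direction
$\beta$ has only finitely many singular points, so $j$ exists. From
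$\ip{\kappa'}{w\beta}=\ip{\kappa+j\beta}{\beta}>0$ we get
$w\beta\in R^+$. Eq. \eqref{conv1A} holds because $Y_s$ is
antisymmetric and vanishes at singular weights.

Let $\partial_\kappa$ be the derivation
$e^\nu\mapsto\ip{\kappa}{\nu}e^\nu$. The product formula for $\delta$
gives
\begin{equation*}
\partial_\kappa\delta-\ip{\kappa}{\rho}\,\delta
=\delta\sum_{\beta\in R^+}\ip{\kappa}{\beta}\sum_{j\geq1}e^{-j\beta}.
\end{equation*}
Multiply by $\sum_{|\nu|^2=s}c(\nu)e^\nu$ and take the coefficient of
$e^\kappa$. An exponent $\eta\in W\rho$ of $\delta$ contributes on the
left only if $|\kappa-\eta|^2=s$, and in that case
$\ip{\kappa}{\eta-\rho}=(|\mu|^2-s)/2$. This proves Eq.
\eqref{conv1B}. Since $\kappa$ is strictly dominant,
$\ip{\kappa}{\eta-\rho}=0$ only for $\eta=\rho$. Hence
$Y_{|\mu|^2}(\kappa)=c(\mu)$, and Eq. \eqref{conv1C} follows.

Both $\delta$ and $\delta e^{-\beta}/(1-e^{-\beta})$ are Laurent
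polynomials with exponents in
\begin{equation}\label{zono}
\Gamma=\Bigl\{\tfrac12\sum_{\alpha\in R^+}\pm\alpha\Bigr\}.
\end{equation}
This set is stable under $W$ and under $-1$, and its elements are
$\preceq\rho$. So $\eta\in\Gamma$ satisfies
$|\eta|^2\leq\ip{\eta^+}{\rho}\leq|\rho|^2$, and
$|\ip{\kappa}{\eta}|\leq\ip{\kappa}{\rho}$ for dominant $\kappa$. If
$Y_s(\kappa)$ or $Z_{s,\beta}(\kappa)$ is nonzero, then
$\kappa\preceq\lambda+\rho$ and $s=|\kappa-\eta|^2$ for some
$\eta\in\Gamma$. Thus $s$ differs from $|\kappa|^2$ by at most
$|\rho|^2+2\ip{\lambda+\rho}{\rho}=L$.

We take as new unknowns the $Z_{s,\beta}(\kappa)$ and $Y_s(\kappa)$
with $\kappa\in\rho+\cP_\lambda^+$ and $s\in I_\kappa$, and delete all
other terms of this kind. We run through the $\kappa$ downwards and use
Eqs. \eqref{conv1} in the order displayed. This is triangular because
$\kappa'\succ\kappa$. Each $\kappa$ accounts for
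$O(|R^+|\,|I_\kappa|)$ coefficients, and $|R^+|=O(N^2)$,
$|I_\kappa|\leq2L+1$, $|\rho|^2=O(N^3)$.
\end{proof}

Eq. \eqref{conv1B} is the eigenvalue equation of the flat Laplacian,
written in the basis of characters. Recurrences of a similar shape are
used for Jack polynomials in Ref. \cite{ber-reg}.

\subsection{Splitting by the roots}
Enumerate $R^+=\{\beta_1,\dots,\beta_J\}$, and let $f_0=p_\lambda$ and
$f_j=(1-e^{-\beta_j})f_{j-1}$. All exponents of $f_j$ are
$\preceq\lambda$, and $f_J=e^{-\rho}A$. We define sets of weights
$\Omega_J\subset\dots\subset\Omega_0$ by
\begin{equation*}
\Omega_J=\cP^+_\lambda,\qquad
\Omega_{j-1}=\Omega_j\cup
\{\nu+\beta_j\mid\nu\in\Omega_j,\ \nu+\beta_j\preceq\lambda\}.
\end{equation*}

\begin{proposition}[Second Conversion]\label{conv2:prp}
The relations
\begin{subequations}\label{conv2}
\begin{align}
c(\mu)&=A(\mu+\rho)+\sum_{j=1}^Jf_{j-1}(\mu+\beta_j)
&&(\mu\in\cP_\lambda^+),\label{conv2A}\\
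f_0(\nu)&=c(\nu^+)&&(\nu\in\Omega_0),\label{conv2B}\\
f_j(\nu)&=f_{j-1}(\nu)-f_{j-1}(\nu+\beta_j)
&&(\nu\in\Omega_j,\ 1\leq j<J),\label{conv2C}
\end{align}
\end{subequations}
in which terms whose argument is not $\preceq\lambda$ are deleted,
extend $\Sigma_\lambda$ to a triangular system, with all new pivots
equal to $1$, and increase the size by $O(N^2|\Omega_0|)$.
\end{proposition}

\begin{proof}
Eqs. \eqref{conv2B} and \eqref{conv2C} hold by definition, and Eq.
\eqref{conv2A} is the sum of the identities \eqref{conv2C} for
$j=1,\dots,J$ at $\nu=\mu$. By the construction of the $\Omega_j$,
every term that is not deleted is among the unknowns. Run through
$\nu\in\Omega_0$ downwards. At each $\nu$ list first $c(\nu)$, if $\nu$
is dominant, and then $f_0(\nu),f_1(\nu),\dots$, as far as these are
unknowns. The result is triangular because $\nu^+\succeq\nu$, and each
$\nu$ accounts for $O(J)$ coefficients.
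\end{proof}

\subsection{Determinantal construction}
\begin{definition}
Let $\theta=3+N(h+6)$. The weight $\lambda$ is called \emph{large} if
$\ip{\lambda-\theta\rho}{\omega_i}\geq0$ for $i=1,\dots,N$.
\end{definition}

\begin{theorem}[Determinantal Construction]\label{main:thm}
Let $p_\lambda=\sum_{\mu\in\cP_\lambda^+}c(\mu)m_\mu$ be a Macdonald
polynomial or a Koornwinder polynomial, for any of the root systems and
parameters in \textup{(M)} or \textup{(K)}. Extend $\Sigma_\lambda$ by
Eqs. \eqref{conv2} if $\lambda$ is large, and by Eqs. \eqref{conv1}
otherwise. Let $H_\lambda$ be the matrix of the extended system as in
Lemma \ref{det:lem}, with $\xi_\ell=m_\mu$ in the row of $c(\mu)$ and
$\xi_\ell=0$ in all other rows. Then:
\begin{itemize}
\item[i)] one has $\cE_\lambda>0$ and
$p_\lambda=\cE_\lambda^{-1}\det H_\lambda$;
\item[ii)] the Hessenberg matrix $H_\lambda$ has $O(N^7n_\lambda)$
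nonzero entries;
\item[iii)] the recurrence \eqref{tri} produces all coefficients
$c(\mu)$ from these entries in $O(N^7n_\lambda)$ arithmetic operations,
and Eq. \eqref{chain} gives them in closed form.
\end{itemize}
The implied constants do not depend on the root system, the parameters,
or $\lambda$.
\end{theorem}

\begin{proof}
The product of the pivots is still $\cE_\lambda$, so Part i) follows
from Lemma \ref{det:lem} and Proposition \ref{mon:prp}. For Parts ii)
and iii) it suffices, by the same lemma, to bound the size of the
extended system. The system $\Sigma_\lambda$ has size
$O(N^6n_\lambda)$ by Theorem \ref{char:thm}. For the extension we
invoke Proposition \ref{large:prp} of Appendix \ref{appB}. If $\lambda$
is large, then $|\Omega_0|\leq3n_\lambda$, and Proposition
\ref{conv2:prp} adds $O(N^2n_\lambda)$ to the size. If not, then
$\ip{\lambda}{\rho}=O(N^5)$, and Proposition \ref{conv1:prp} adds
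$O(N^7n_\lambda)$.
\end{proof}

\begin{remark}[i]
Outside the first column and the columns coming from Eqs.
\eqref{recB} and \eqref{recD}, all entries of $H_\lambda$ are rational
numbers that do not depend on $q$, $t_\alpha$ or $a_j$. The
coefficients in those two relations are formed from the $b_\tau$,
$b_{\tau,j}$ and powers of $q$, $t_1$, $t_2$. In particular, Part i) is
an identity of rational functions in the parameters (and in
$q^{\ip{\pi}{\lambda}}$). It continues to hold for complex parameters
with $q\neq0$ and $\cE_\lambda\neq0$.
\end{remark}

\begin{remark}[ii]
Part iii) counts field operations on the coefficients. It does not
count the integer bookkeeping on weights, and it says nothing about the
bit length of the coefficients. We have not tried to optimize the
exponent $7$ or the implied constants. For the five exceptional root
systems the constant supplied by Appendix \ref{appA} is crude. What is
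gained there is the coverage of $E_8$, $F_4$ and $G_2$, by relations
whose lengths are governed by the table in Subsection \ref{table} and
not by $|W|$ or $2^{|R^+|}$.
\end{remark}

\begin{remark}[iii]
Propositions \ref{conv1:prp} and \ref{conv2:prp} use nothing about
$p_\lambda$ except its invariance and its support. They show that any
linear combination of the characters $\chi_\mu$,
$\mu\in\cP^+_\lambda$, can be rewritten in the monomial basis in
$O(N^7n_\lambda)$ operations, although the matrix of weight
multiplicities that performs this change of basis is of order
$n_\lambda$ and is not sparse.
\end{remark}

\appendix
\section{Counting the Free Pairs}\label{appA}
The recurrence of Section \ref{sec4} visits weights $\kappa$ on the
walls of the dominant chamber. Here we show that there are not too many
of them. The tool is a standard raising procedure (cf.
\cite{ste:partial}).

\begin{lemma}[Raising]\label{raise:lem}
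Let $\mu\in\cP$ with $\mu\preceq\lambda$. Replace $\mu$ repeatedly by
$\mu+\hat\alpha_i$, where at each step $i$ is any index with
$\ip{\mu}{\alpha_i^\vee}<0$. The process ends at a dominant weight
$\mu^*$, and $\mu^*\preceq\lambda'$ for every dominant
$\lambda'\succeq\mu$. In particular $\mu^*\in\cP_\lambda^+$.
\end{lemma}

\begin{proof}
Write $\lambda'-\mu=\sum_jg_j\hat\alpha_j$. If
$\ip{\mu}{\alpha_i^\vee}<0$, then $\ip{\lambda'-\mu}{\alpha_i^\vee}>0$.
This forces $g_i\geq1$, since $\ip{\hat\alpha_j}{\alpha_i^\vee}\leq0$
for $j\neq i$. So each step preserves the relation
$\mu\preceq\lambda'$ and lowers $\sum_jg_j$.
\end{proof}

\begin{proposition}[Number of Free Pairs]\label{free:prp}
There are $O(N^3n_\lambda)$ free pairs.
\end{proposition}

\begin{proof}
Given a free pair $(\kappa,\tau)$, put $\mu=\kappa-\rho\preceq\lambda$.
The weight $\mu+2\rho$ is dominant, so
$\mu\preceq\mu^*\preceq\mu+2\rho$. For a fixed root system, the number
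of $\mu$ with a given $\mu^*$ is therefore bounded independently of
$\lambda$. This settles the finitely many cases with $N\leq8$, and we
may assume that $R$ is classical and $N>8$.

The pairs with $\kappa$ regular number $|W\pi|\,n_\lambda$, so let
$\kappa$ be singular. We use the standard coordinates. In type $D$ the
sign change of the last coordinate preserves $R^+$, $\rho$, $W\pi$ and
$n_\lambda$, so at the cost of a factor $2$ we may assume
$\kappa_N\geq0$. The vector $\tau$ is a multiple of some $\ee_a$ (in
type $A$, the projection of $\ee_a$). Freeness means that the
coordinates of $\kappa$ other than $\kappa_a$ are distinct and, in
types $B$ and $C$, nonzero. This leaves two possibilities:
\begin{itemize}
\item[(a)] $\kappa_i=\kappa_{i+1}$ for exactly one $i$, and
$a\in\{i,i+1\}$; in types $B$ and $C$ moreover $\kappa_N>0$;
\item[(b)] the type is $B$ or $C$, the coordinates are distinct,
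$\kappa_N=0$, and $a=N$.
\end{itemize}
So each singular $\kappa$ occurs with at most four $\tau$, and it
suffices to show that only $O(N^3)$ of the weights $\mu$ can be raised
to a given $\mu^*$.

Consecutive coordinates of $\rho$ differ by $1$, and
$\rho_N=\frac12,1,0$ in types $B,C,D$. In case (a) the sequence $\mu$
is thus weakly decreasing apart from a single ascent
$\mu_{i+1}=\mu_i+1$, and $\mu_N\geq0$ in types $B,C,D$. In case (b) it
is weakly decreasing and $\mu_N\in\{-\frac12,-1\}$. Below, exponents
denote repetitions of an entry.

Suppose first that the type is $A$ or that all $\mu_j\geq0$. Then we
are in case (a), and the ascent lies in a maximal block
$(x^l,(x+1)^{l'})$. The entries before this block are $\geq x+1$, and
those after it are $\leq x$. Raising steps that interchange adjacent
entries $x,x+1$ turn the block into $((x+1)^{l'},x^l)$, and the
resulting weight is dominant. So $\mu$ is determined by $\mu^*$ and the
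two endpoints of the block. This gives $O(N^2)$ possibilities.

In the remaining situation $\mu$ consists of a weakly decreasing head
with entries $\geq1$, followed by a tail
\begin{equation*}
\bigl(x^{l_0},(x-1)^{l_1},x^{l_2}\bigr),\qquad
x\in\{0,\tfrac12\},\quad l_1\geq1 .
\end{equation*}
We claim that raising never changes the head and keeps the entries of
the tail in $[-1,1]$. Assume that this is so before a given step.
\begin{itemize}
\item A step with $i<N$ needs $\mu_i<\mu_{i+1}$. Then both entries are
in the tail, and their new values lie between the old ones.
\item In types $B$ and $C$, and in case (K), a step with $i=N$ needs
$\mu_N<0$. It adds $1$ to $\mu_N$, or else it turns $-1$ into $1$.
\item In type $D$ a step with $i=N$ needs $\mu_{N-1}+\mu_N\leq-1$. Then
both entries lie in $[-1,0]$, hence in the tail, and each is increased
by $1$.
\end{itemize}
The claim follows. So $\mu$ and $\mu^*$ have the same head, and $\mu$
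is determined by $\mu^*$ and $(x,l_0,l_1,l_2)$. This gives $O(N^3)$
possibilities.
\end{proof}

\section{Counting the Weights near the Dominant Chamber}\label{appB}
This appendix supplies the alternative that was used in Theorem
\ref{main:thm} to choose between the two conversions.

\begin{proposition}[Large and Small Weights]\label{large:prp}
If $\lambda$ is large, then $|\Omega_0|\leq3n_\lambda$. If $\lambda$ is
not large, then $\ip{\lambda}{\rho}=O(N^5)$.
\end{proposition}

\begin{proof}
Let $\mathcal{C}$ be the real cone generated by the simple roots. For
$b\in\mathbb{R}$ consider the polytope
\begin{equation*}
\Pi(b)=\{x\in\lambda-\mathcal{C}\mid\ip{x}{\alpha_i^\vee}\geq b
\text{ for all }i\}.
\end{equation*}
The cells $\nu-\sum_i[0,1)\hat\alpha_i$, with $\nu\preceq\lambda$,
partition $\lambda-\mathcal{C}$. We normalize the volume so that each
cell has volume $1$. The Cartan matrices show that
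$|\ip{x-\nu}{\alpha_i^\vee}|\leq3$ for $x$ in the cell of $\nu$. So
every point of $\Pi(3)$ lies in the cell of a dominant weight, and
\begin{equation*}
\operatorname{vol}\Pi(3)\leq n_\lambda .
\end{equation*}
An element of $\Omega_0$ is a dominant weight plus a sum of distinct
positive roots. It thus has the form $\nu=\mu+\rho-\eta$ with $\mu$
dominant and $\eta$ in the set $\Gamma$ of Eq. \eqref{zono}. If
$\alpha^\vee$ is the dominant coroot conjugate to $\alpha_i^\vee$, then
$\ip{\eta}{\alpha_i^\vee}\leq\ip{\rho}{\alpha^\vee}\leq h-1$. Hence
$\ip{\nu}{\alpha_i^\vee}\geq-h$, and
\begin{equation*}
|\Omega_0|\leq\operatorname{vol}\Pi(-h-3).
\end{equation*}

Let $\lambda$ be large, which means that
$\theta\rho\in\lambda-\mathcal{C}$. The homothety with center
$\theta\rho$ and ratio $\zeta=(\theta-3)/(\theta+h+3)$ maps the convex
set $\lambda-\mathcal{C}$ into itself. It maps $\Pi(-h-3)$ into
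$\Pi(3)$, because $(1-\zeta)\theta-\zeta(h+3)=3$. As
$\zeta^{-1}=1+1/N$, we obtain
\begin{equation*}
|\Omega_0|\leq(1+1/N)^N\operatorname{vol}\Pi(3)\leq3n_\lambda .
\end{equation*}

For the second statement we check that, with an absolute constant $C$,
\begin{equation}\label{omega}
\ip{\omega_i}{\rho}\ip{\omega_j}{\rho}\leq CN^3\ip{\omega_i}{\omega_j}
\qquad(1\leq i\leq j\leq N).
\end{equation}
For the finitely many root systems with $N\leq8$ this is clear, as all
$\ip{\omega_i}{\omega_j}$ are positive. In type $A_N$ it follows from
$\ip{\omega_i}{\omega_j}=i(N+1-j)/(N+1)$ and
$\ip{\omega_i}{\rho}=i(N+1-i)/2$. In types $B_N$, $C_N$, $D_N$ with
$N>8$ it follows from $\ip{\omega_i}{\omega_j}\geq i/6$ and
$\ip{\omega_i}{\rho}\leq iN$.

If $\lambda$ is not large, then
$\ip{\omega_i}{\lambda}<\theta\ip{\omega_i}{\rho}$ for some $i$.
Expanding $\lambda$ in fundamental weights and using Eq. \eqref{omega},
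which is symmetric in $i$ and $j$, we find
\begin{equation*}
\ip{\omega_i}{\rho}\ip{\lambda}{\rho}\leq CN^3\ip{\omega_i}{\lambda}
<CN^3\theta\,\ip{\omega_i}{\rho}.
\end{equation*}
Since $h=O(N)$, we have $\theta=O(N^2)$, and so
$\ip{\lambda}{\rho}=O(N^5)$.
\end{proof}

\end{document}
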